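\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\de}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ie}{{\rm i}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
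\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\ag}{{\mathfrak a}}
\newcommand{\cg}{{\mathfrak c}}
\newcommand{\dg}{{\mathfrak d}}
\newcommand{\eg}{{\mathfrak e}}
\renewcommand{\gg}{{\mathfrak g}}
\newcommand{\hg}{{\mathfrak h}}
\newcommand{\kg}{{\mathfrak k}}
\newcommand{\mg}{{\mathfrak m}}
\newcommand{\pg}{{\mathfrak p}}
\newcommand{\qg}{{\mathfrak q}}
\newcommand{\sg}{{\mathfrak s}}
\newcommand{\ug}{{\mathfrak u}}
\newcommand{\zg}{{\mathfrak z}}

\title{Amenability and full group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip4pt

\begin{abstract}
We prove that amenability of a locally compact group is not determined by its full $C^*$-algebra: there are a solvable group and a non-amenable group, both compactly generated and totally disconnected, whose full $C^*$-algebras are isomorphic. We also prove that among the connected and simply connected Lie groups the full $C^*$-algebra does determine amenability, as well as solvability and nilpotency.
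\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is concerned with the problem of recognizing amenability of a locally compact group from the isomorphism class of its full $C^*$-algebra. Specifically, if $H$ is an amenable locally compact group and $G$ is another locally compact group, one asks whether
\begin{equation}\label{question}
C^*(G)\simeq C^*(H)\implies G\text{ is amenable}.
\end{equation}
Hulanicki's theorem \cite{Hu64} does not decide this, since it involves one particular map, the canonical surjection $C^*(G)\to C^*_r(G)$, which an abstract isomorphism need not respect. The implication \eqref{question} holds if $G$ is discrete \cite{La73} or, more generally, inner amenable \cite{LP91}, because for these groups amenability is equivalent to nuclearity of the $C^*$-algebra. In general nuclearity is not enough, as it holds for all type~I groups and for all connected groups \cite{Co76}.

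The analogous problem has a positive answer for the other classical group algebras. A locally compact group $G$ is amenable if and only if $L^1(G)$ is an amenable Banach algebra \cite{Jo72}, and if and only if $C^*_r(G)$ is nuclear and has a tracial state; see \cite{Ng15} and \cite[Cor.~3.3]{FSW17}. The latter criterion cannot be transferred to $C^*(G)$, on which the trivial representation is always a tracial state. For Lie groups, \eqref{question} is known when $H$ is a Heisenberg group and $G$ is connected and simply connected, in which case $G\simeq H$ by a theorem of I.~Belti\c t\u a and D.~Belti\c t\u a \cite{BB24}; see also \cite{BB21}. To our knowledge, \eqref{question} has not been decided before, either in general or within the class of connected and simply connected Lie groups.

We settle both cases. The answer to the general problem is negative, even for solvable $H$, and the isomorphism exists already between the Hecke algebras. Here the Hecke algebra $\Hc(G)$ of a totally disconnected group $G$ is the convolution $*$-algebra of locally constant, compactly supported functions. Let $T_d$ be the regular tree of degree~$d$.

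\begin{theorem}\label{main}
There exist second countable, compactly generated, unimodular, totally disconnected locally compact groups $H$ and $G_d$, $d\ge3$, with the following properties:
\begin{enumerate}[{\rm(i)}]
\item The group $H$ is solvable, hence amenable.
\item The group $G_d$ contains $\Aut(T_d)$ as a closed subgroup, hence is not amenable.
\item There are $*$-isomorphisms $\Hc(G_d)\simeq\Hc(H)$ and $C^*(G_d)\simeq C^*(H)$.
\end{enumerate}
\end{theorem}

Thus no property of the abstract $C^*$-algebra $C^*(G)$ can be equivalent to amenability of $G$. The proof has two steps. We show that the Hecke algebra of $\Aut(T_d)$ differs from that of a certain compact extension of the infinite dihedral group only by the multiplicities of some projections, and that a wreath product with $\ZZ$ erases these multiplicities. The first step uses Ol'shanski\u\i's method for cuspidal representations \cite{Ol77}, \cite{FN91}, and the known fact that a right-angled Iwahori--Hecke algebra is isomorphic to the group algebra of its Coxeter group \cite[Prop.~4.2]{CKL21}; we include proofs of what we need. Abstract isomorphisms between different $C^*$-completions associated with one and the same group of tree automorphisms were found in \cite{HLS20}.

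For connected groups we obtain a result in the opposite direction.

\begin{theorem}\label{connected}
Let $H$ be a connected amenable Lie group which is either simply connected or a closed subgroup of some $\GL_n(\RR)$. If $G$ is a connected locally compact group with $C^*(G)\simeq C^*(H)$, then $G$ is amenable.
\end{theorem}

The simple quotients of $G$ that have Kazhdan's property (T) are excluded here by contracting coadjoint orbits to the origin, and the other non-compact ones by an argument with harmonic cocycles. Together with a reduction based on P.~Hall's nilpotency criterion, as in \cite[Sect.~3]{BB24}, this gives the following consequence.

\begin{corollary}\label{classes}
Let $G$ and $H$ be connected, simply connected Lie groups with $C^*(G)\simeq C^*(H)$. If $H$ is amenable, solvable, or nilpotent, then $G$ has the same property.
\end{corollary}

The paper is organized as follows. Section~\ref{wreath} contains the algebraic results on wreath products that are used in Section~\ref{trees} to prove Theorem~\ref{main}. In Section~\ref{fd} we establish two properties of the $C^*$-algebras of amenable Lie groups, from which Theorem~\ref{connected} and Corollary~\ref{classes} are derived in Section~\ref{proofs}.

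We abbreviate `connected and simply connected' to `1-connected', and Gothic letters stand for Lie algebras. Group representations on Hilbert spaces are unitary and strongly continuous, $\widehat G$ is the unitary dual of $G$, and $\prec$ denotes weak containment. We use freely that induction preserves weak containment, and that for an amenable group every representation is weakly contained in the regular one, while every quasi-regular representation weakly contains the trivial one; see \cite[App.~F and G]{BHV08}.

\section{Hecke algebras of wreath products}\label{wreath}

Let $N$ be a unimodular totally disconnected locally compact group. We regard the elements of $\Hc(N)$ as measures on $N$. The point masses $\delta_g$ and the Haar probability measures $p_C$ of the compact subgroups $C\subseteq N$ are multipliers of $\Hc(N)$, and $p_C\in\Hc(N)$ if $C$ is open. We have $p_Cp_{C'}=p_{C'}p_C=p_C$ if $C'\subseteq C$, and $\delta_gp_C=p_{gCg^{-1}}\delta_g$.

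If $\pi$ is a nondegenerate $*$-representation of $\Hc(N)$ by bounded operators on a Hilbert space, then $\pi(a)\xi\mapsto\pi(\delta_ga)\xi$ defines a unitary representation of $N$. It is continuous, since each $a$ is left invariant under an open subgroup, and its integrated form is $\pi$. Hence
\begin{equation}\label{envelope}
C^*(N)\text{ is the enveloping $C^*$-algebra of the $*$-algebra }\Hc(N).
\end{equation}

Let $\Ac$ be any complex $*$-algebra. Two projections $f,f'\in\Ac$ are \emph{equivalent}, written $f\sim f'$, if there is $v\in f'\Ac f$ with $v^*v=f$ and $vv^*=f'$. By a \emph{frame} of $\Ac$ we mean a countable family $(f_i)_{i\in I}$ of nonzero, mutually orthogonal projections with $\Ac=\bigoplus_{i,j\in I}f_i\Ac f_j$. All direct sums and tensor products in this section are algebraic. For $J\subseteq I$ we have the $*$-subalgebra
$$\Ac_J:=\bigoplus_{i,j\in J}f_i\Ac f_j.$$

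\begin{lemma}\label{relabel}
If there is a bijection $\beta\colon I\to J$ with $f_i\sim f_{\beta(i)}$ for all $i\in I$, then $\Ac\simeq\Ac_J$.
\end{lemma}

\begin{proof}
Let $v_i\in f_{\beta(i)}\Ac f_i$ implement these equivalences. The map $a\mapsto v_iav_j^*$ is a linear bijection of $f_i\Ac f_j$ onto $f_{\beta(i)}\Ac f_{\beta(j)}$. The direct sum of these maps preserves the involution, and it is multiplicative because $v_j^*v_j=f_j$ and $v_j^*v_k=0$ for $j\ne k$.
\end{proof}

A \emph{pointed $*$-algebra} $(\Ac,p)$ is a $*$-algebra with a distinguished nonzero projection. We say that $(\Ac,p)$ \emph{reduces to} $(\Bc,q)$ if there are a frame $(f_i)_{i\in I}$ of $\Ac$, a subset $J\subseteq I$, and an index $0\in J$ such that
\begin{itemize}
\item $f_0=p$ and $(\Ac_J,p)\simeq(\Bc,q)$;
\item for every $i\in I\setminus\{0\}$ there is $j\in J\setminus\{0\}$ with $f_i\sim f_j$.
\end{itemize}

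Let $\Tc(\Ac,p)$ be the inductive limit of the algebras $\Ac^{\otimes F}$ over the finite sets $F\subseteq\ZZ$, the connecting maps being given by tensoring with copies of $p$. The group $\ZZ$ acts on it by the shift, and we form the algebraic crossed product
$$\Wc(\Ac,p):=\Tc(\Ac,p)\rtimes\ZZ=\bigoplus_{n\in\ZZ}\Tc(\Ac,p)u^n,$$
where the unitary multiplier $u$ implements the shift.

\begin{proposition}\label{absorb}
If $(\Ac,p)$ reduces to $(\Bc,q)$, then $\Wc(\Ac,p)\simeq\Wc(\Bc,q)$.
\end{proposition}

\begin{proof}
Choose $\tau\colon I\to J$ with $\tau\vert_J={\rm id}$, $\tau^{-1}(0)=\{0\}$, and $f_i\sim f_{\tau(i)}$ for all~$i$. Let $X$ be the countable set of maps $x\colon\ZZ\to I$ with $x(k)=0$ for all but finitely many $k$, and let $Y\subseteq X$ consist of the maps with values in $J$. The projections
$$f_x:=\bigotimes_{k\in\ZZ}f_{x(k)},\qquad x\in X,$$
form a frame of $\Tc(\Ac,p)$. They are permuted by the shift, so they form a frame of $\Wc(\Ac,p)$ as well. As $Y$ is shift invariant, we have
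$$\Wc(\Ac,p)_Y=\Wc(\Ac_J,p)\simeq\Wc(\Bc,q).$$
Tensoring finitely many partial isometries, we see that $f_x\sim f_{\tau\circ x}$. Moreover, the element $u^nf_y$ implements an equivalence between $f_y$ and its shift $u^nf_yu^{-n}$.

Let $\Oc\subseteq Y$ be a shift orbit and put $X_\Oc:=\{x\in X:\tau\circ x\in\Oc\}$. We have just shown that $f_x\sim f_y$ for all $x\in X_\Oc$ and $y\in\Oc$. If $\Oc$ consists of the constant map~$0$, then $X_\Oc=\Oc$. Every other orbit $\Oc$ is infinite, because its elements have finite nonempty support. Since $\Oc\subseteq X_\Oc$, both sets are then countably infinite. Thus there is a bijection $X_\Oc\to\Oc$ in every case. These maps make up a bijection $X\to Y$ to which Lemma~\ref{relabel} applies.
\end{proof}

Now let $K$ be a compact open subgroup of $N$. The restricted product $N^{(\ZZ)}$ consists of the sequences $(g_k)_{k\in\ZZ}$ in $N$ with $g_k\in K$ for all but finitely many $k$, and is topologized so that $K^\ZZ$, with the product topology, is a compact open subgroup. Letting $\ZZ$ act by the shift, one obtains the familiar locally compact group
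$$N\wr_K\ZZ:=N^{(\ZZ)}\rtimes\ZZ.$$

\begin{lemma}\label{wreathgroup}
Assume that $N$ is second countable and compactly generated. Then $N\wr_K\ZZ$ is second countable, compactly generated, unimodular, and totally disconnected. It contains $N$ as a closed subgroup, it is solvable if $N$ is, and
$$\Hc(N\wr_K\ZZ)\simeq\Wc(\Hc(N),p_K).$$
\end{lemma}

\begin{proof}
The group $N^{(\ZZ)}$ is the directed union of its countably many open unimodular subgroups $N^F\times K^{\ZZ\setminus F}$, with $F$ finite. The shift preserves $K^\ZZ$, hence also the Haar measure. The group $N\wr_K\ZZ$ is generated by $K^\ZZ$, one coordinate copy of $N$, and the shift. The assertions on the group follow from these remarks.

Each element of $\Hc(N^{(\ZZ)})$ is supported in $N^F\times K^{\ZZ\setminus F}$ and invariant under $K^{\ZZ\setminus F}$ for some finite $F$, so it belongs to $\Hc(N)^{\otimes F}\otimes p_{K^{\ZZ\setminus F}}$. Thus $\Hc(N^{(\ZZ)})=\Tc(\Hc(N),p_K)$. Finally, a compact subset of $N\wr_K\ZZ$ meets only finitely many cosets of $N^{(\ZZ)}$, so $\Hc(N\wr_K\ZZ)=\Hc(N^{(\ZZ)})\rtimes\ZZ$.
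\end{proof}

\section{Trees and the infinite dihedral group: proof of Theorem~\ref{main}}\label{trees}

Let $D_\infty=\langle s,t\mid s^2=t^2=1\rangle$. In this section we fix the pointed $*$-algebra
\begin{equation}\label{basic}
\Bc:=\CC[D_\infty]\oplus\bigoplus_{n\in\NN}\CC,\qquad q:=\tfrac12(1+s)\in\CC[D_\infty],
\end{equation}
and we exhibit a solvable group and a non-amenable group whose Hecke algebras reduce to it. The following criterion serves for both.

\begin{lemma}\label{criterion}
Let $\Hc$ be the Hecke algebra of a unimodular totally disconnected group. Assume that $\Hc$ has a frame with two members $p$ and $r$ such that, for $e:=p+r$, the following conditions hold:
\begin{enumerate}[{\rm(a)}]
\item\label{crit_a} $(e\Hc e,p)\simeq(\CC[D_\infty],q)$.
\item\label{crit_b} Every other member $c$ of the frame either is equivalent to $r$, or satisfies $c\Hc e=\{0\}$ and $\dim c\Hc c<\infty$.
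\item\label{crit_c} No finite subset generates $\Hc$ as a two-sided ideal.
\end{enumerate}
Then $(\Hc,p)$ reduces to $(\Bc,q)$.
\end{lemma}

\begin{proof}
If $c$ is of the second kind in \eqref{crit_b}, then $c\Hc c$ is a finite-dimensional $C^*$-algebra, since $\Hc$ embeds in a $C^*$-algebra. Splitting $c$ into minimal projections, we may assume that $c\Hc c=\CC c$ for all members of the second kind. If $c,c'$ are two of them and $0\ne v\in c'\Hc c$, then $v^*v=\Vert v\Vert^2c$ and $vv^*=\Vert v\Vert^2c'$. Hence either $c\sim c'$ or $c'\Hc c=\{0\}$.

Let $J$ index the projections $p$ and $r$, and one representative of each equivalence class of members of the second kind. The ideal generated by these projections contains the whole frame, hence is equal to $\Hc$. So $J$ is infinite by \eqref{crit_c}, and we obtain $\Hc_J\simeq e\Hc e\oplus\bigoplus_\NN\CC$. The assertion now follows from \eqref{crit_a} and \eqref{crit_b}.
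\end{proof}

\subsection{The solvable group}
Let the discrete group $D_\infty$ act by translations on the compact abelian group $A:=\prod_{D_\infty}\ZZ/2\ZZ$, and put
$$D:=A\rtimes D_\infty,\qquad K_D:=A\rtimes\langle s\rangle.$$
The group $D$ is solvable, second countable, and totally disconnected, and $K_D$ is a compact open subgroup. Being generated by two compact subgroups, $D$ is compactly generated and unimodular.

\begin{proposition}\label{dihedral}
The pointed $*$-algebra $(\Hc(D),p_{K_D})$ reduces to $(\Bc,q)$.
\end{proposition}

\begin{proof}
The minimal projections $e_\chi$ of $\Hc(A)$, for $\chi\in\widehat A$, form a frame of $\Hc(D)$, and the elements $e_\chi\delta_\gamma$, for $\chi\in\widehat A$ and $\gamma\in D_\infty$, form a basis. Each $D_\infty$-orbit in $\widehat A$ determines a nonzero ideal, and $\Hc(D)$ is the direct sum of these ideals. The characters of $A$ correspond to the finite subsets of $D_\infty$. Hence there are infinitely many orbits, which gives condition~\eqref{crit_c} of Lemma~\ref{criterion}, and each $\chi\ne1$ has a finite stabilizer.

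For $e:=e_1=p_A$ we have $e\Hc(D)e\simeq\CC[D_\infty]$, with $p:=p_{K_D}$ corresponding to~$q$. Replace $e$ in the frame by $p$ and $r:=e-p$. For $\chi\ne1$ we have $e_\chi\Hc(D)e=\{0\}$, while $e_\chi\Hc(D)e_\chi$ is spanned by the finitely many elements $e_\chi\delta_\gamma$ with $\gamma\chi=\chi$. So Lemma~\ref{criterion} applies.
\end{proof}

\subsection{The automorphism group of a tree}
Fix $d\ge3$, and write $N:=\Aut(T_d)$ and $\Hc:=\Hc(N)$. The group $N$ is second countable and totally disconnected. It is generated by the stabilizers of a vertex and of an adjacent edge, hence it is compactly generated and unimodular. It is not amenable, since it contains discrete non-abelian free groups.

For a set $S$ of vertices, $\Fix(S)$ denotes its pointwise stabilizer. For an edge $\varepsilon=\{v,w\}$ we put $p_\varepsilon:=p_{\Fix(\varepsilon)}$. We choose an edge $\varepsilon_0=\{o,o'\}$ and define
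$$K:=\Fix(\{o\}),\qquad p:=p_K,\qquad e:=p_{\varepsilon_0},\qquad r:=e-p.$$
Removing an edge $\varepsilon$ splits the vertices into two \emph{half-trees} $X$ and $Y$. Let $A_X$ be the compact group of automorphisms fixing every vertex outside $X$. Then $\Fix(\varepsilon)=A_X\times A_Y$, whence
\begin{equation}\label{indep}
p_\varepsilon=p_{A_X}p_{A_Y}.
\end{equation}

\begin{lemma}\label{iwahori}
We have $(e\Hc e,p)\simeq(\CC[D_\infty],q)$.
\end{lemma}

\begin{proof}
Identify $N/\Fix(\varepsilon_0)$ with the set of oriented edges, and normalize the Haar measure so that $\Fix(\varepsilon_0)$ has measure one. Associating with a function $a\in e\Hc e$ the kernel $(g,h)\mapsto a(g^{-1}h)$, we identify $e\Hc e$ with the $*$-algebra of $N$-invariant, row-finite matrices indexed by the oriented edges. Let $R$ be the matrix that reverses orientations, and let $S$ be the $0$-$1$ matrix of the relation `distinct with the same origin'. Then $p=(1+S)/d$, and both $R$ and $2p-1$ are self-adjoint involutions.

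The oriented edges correspond to the edges of the barycentric subdivision of $T_d$, and $R$ and $S$ describe adjacency at its two types of vertices. Since the subdivision is a tree, any two oriented edges are joined by exactly one sequence of moves that alternate between $R$ and $S$. As $N$ is transitive on the geodesic paths of a given length, it is transitive on the pairs joined by a given alternating word. So the alternating words in $R$ and $S$ are precisely the characteristic functions of the $N$-orbits of pairs of oriented edges, and they form a basis of $e\Hc e$.

This means that $e\Hc e$ is the unital free product of its subalgebras $\CC1+\CC S$ and $\CC1+\CC R$, each of which is isomorphic to $\CC[\ZZ/2\ZZ]$. Therefore $s\mapsto2p-1$, $t\mapsto R$ defines the required isomorphism.
\end{proof}

We call a projection $c\in\Hc$ \emph{cuspidal} if $cp_\varepsilon=0$ for every edge $\varepsilon$. This property is invariant under conjugation by $N$.

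\begin{lemma}\label{cusp}
If $c$ is cuspidal, then $c\Hc e=\{0\}$ and $\dim c\Hc c<\infty$.
\end{lemma}

\begin{proof}
The space $c\Hc e$ is spanned by the elements $c\delta_ge=cp_{g\varepsilon_0}\delta_g=0$.

Choose a ball $B$ such that $c=cp_U=p_Uc$ for $U:=\Fix(B)$. If $gB\cap B=\emptyset$, there is an edge $\varepsilon$ whose half-trees satisfy $gB\subseteq X$ and $B\subseteq Y$. Then $A_X\subseteq U$ and $A_Y\subseteq gUg^{-1}$, so \eqref{indep} gives
$$c\delta_gp_U=cp_{gUg^{-1}}\delta_g=cp_{A_X}p_{A_Y}p_{gUg^{-1}}\delta_g=0.$$
The set $\{g\in N:gB\cap B\ne\emptyset\}$ is compact, hence is a finite union of cosets $gU$. Thus $c\Hc p_U$ is finite-dimensional, and so is its subspace $c\Hc c$.
\end{proof}

\begin{lemma}\label{treeframe}
The algebra $\Hc$ has a frame which contains $p$ and $r$, and in which every other member is either equivalent to $r$ or cuspidal.
\end{lemma}

\begin{proof}
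Enumerate the vertices as $v_0=o,v_1,v_2,\dots$, in order of nondecreasing distance from $o$. Let $U_0:=K$, and let $U_n$ be the subgroup of $K$ that fixes all neighbours of $v_0,\dots,v_{n-1}$. These subgroups form a decreasing base of neighbourhoods of the identity, so the projections
$$p,\quad r,\quad p_{U_1}-e,\quad p_{U_{n+1}}-p_{U_n}\quad(n\ge1)$$
form a frame. Call a projection \emph{admissible} if it is a finite orthogonal sum of projections that are equivalent to $r$ or cuspidal. It suffices to show that the projections of the last two types are admissible.

Step 1: The projection $p_{U_1}-e$ is admissible.

This projection lies in $p_{U_1}\Hc(K)\simeq\CC[\Sym(d)]$. The permutation representation of $\Sym(d)$ is the sum of the trivial and the standard representations, so $r$ is a minimal projection in the matrix block of the standard representation. Write $p_{U_1}-e$ as an orthogonal sum of minimal projections $c$ of $\CC[\Sym(d)]$. None of them is in the trivial block, and those in the standard block are equivalent to $r$.

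If $c$ is in any other block, then $cp_\varepsilon=0$ for all edges $\varepsilon$ containing $o$. Let $\varepsilon'$ be an edge not containing $o$, and let $\varepsilon$ be the first edge on the path from $o$ to $\varepsilon'$, with half-trees $X\ni o$ and $Y\supseteq\varepsilon'$. Then $A_Y\subseteq U_1$ and $A_X\subseteq\Fix(\varepsilon')$. Hence
$$cp_{\varepsilon'}=cp_{A_Y}p_{A_X}p_{\varepsilon'}=cp_\varepsilon p_{\varepsilon'}=0,$$
and $c$ is cuspidal.

Step 2: The projection $p_{U_{n+1}}-p_{U_n}$ is admissible for $n\ge1$.

Let $v:=v_n$, let $w$ be its neighbour in the direction of $o$, and let $X\ni v$ and $Y\ni w$ be the half-trees of $\varepsilon:=\{v,w\}$. The vertices $v_0,\dots,v_{n-1}$ lie in $Y$ and include $w$. So $U_n$ is the pointwise stabilizer of a finite subset of $Y\cup\{v\}$ that contains $\varepsilon$. Consequently
$$U_n=A_X\times C,\qquad U_{n+1}=A_X'\times C,$$
where $C$ is an open subgroup of $A_Y$, and $A'_X\subseteq A_X$ is the subgroup fixing the neighbours of $v$. We obtain the orthogonal decomposition
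$$p_{U_{n+1}}-p_{U_n}=(p_{A'_X}-p_{A_X})p_{A_Y}+(p_{A'_X}-p_{A_X})(p_C-p_{A_Y})$$
into projections of $\Hc$.

The group $A'_X\times A_Y$ is the pointwise stabilizer of $v$ and its neighbours. Hence, if $go=v$ and $go'=w$, the first summand is equal to $\delta_g(p_{U_1}-e)\delta_{g^{-1}}$. Conjugate projections are equivalent, so this summand is admissible by Step~1. The second summand annihilates both $p_{A_X}$ and $p_{A_Y}$. Every edge is either $\varepsilon$, or is contained in $X$ or in $Y$, so its pointwise stabilizer contains $A_X$ or $A_Y$. Therefore the second summand is cuspidal.
\end{proof}

\begin{proposition}\label{tree}
The pointed $*$-algebra $(\Hc(\Aut(T_d)),p_K)$ reduces to $(\Bc,q)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{iwahori}--\ref{treeframe}, only condition \eqref{crit_c} of Lemma~\ref{criterion} remains to be checked. Any finite subset of $\Hc$ is contained in $p_U\Hc p_U$, where $U=\Fix(B)$ for a ball $B$ of some radius $m$. It is enough to find a projection $c\ne0$ with $c\Hc p_U=\{0\}$, since such a projection cannot belong to the ideal $\Hc p_U\Hc$.

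Choose disjoint half-trees $X$ and $Y$ at distance greater than $2m+1$. Let $S$ be the set of vertices on, or adjacent to, the shortest path from $X$ to $Y$. The commuting groups $A_X$ and $A_Y$ preserve $S$, and they induce on it two copies of $\Sym(d-1)$ with disjoint supports. As $d\ge3$,
$$c:=p_{\Fix(S)}(1-p_{A_X})(1-p_{A_Y})$$
is a nonzero projection in $\Hc$. For every $g\in N$ the ball $gB$ misses $X$ or $Y$, so $gUg^{-1}$ contains $A_X$ or $A_Y$. Hence $c\delta_gp_U=cp_{gUg^{-1}}\delta_g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Define
$$G_d:=\Aut(T_d)\wr_K\ZZ,\qquad H:=D\wr_{K_D}\ZZ.$$
The assertions on these groups follow from Lemma~\ref{wreathgroup}, as closed subgroups of amenable groups are amenable. The same lemma and Propositions \ref{absorb}, \ref{dihedral}, and \ref{tree} give
$$\Hc(G_d)\simeq\Wc(\Bc,q)\simeq\Hc(H).$$
Then $C^*(G_d)\simeq C^*(H)$ by \eqref{envelope}.
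\end{proof}

\begin{remark}
The algebra $C^*_r(H)$ has a one-dimensional representation and $C^*_r(G_d)$ has none. Also, $L^1(H)$ is amenable and $L^1(G_d)$ is not. Thus the Hecke $*$-algebra and the full $C^*$-algebra of a group determine neither its reduced $C^*$-algebra nor its $L^1$-algebra.
\end{remark}

\section{Finite-dimensional representations of amenable Lie groups}\label{fd}

We now introduce the two invariants needed for Theorem~\ref{connected}. Let $\Ac$ be a $C^*$-algebra. Given representations $\pi_n$ of $\Ac$ on Hilbert spaces $\Kc_n$ and a free ultrafilter $\omega$ on $\NN$, the formula $\pi_\omega(a)(\xi_n):=(\pi_n(a)\xi_n)$ defines a representation on the ultraproduct of the spaces $\Kc_n$. Let $\Kc$ be its essential subspace, and let $\Fc$ be the closed linear span of the finite-dimensional invariant subspaces of $\Kc$. The following conditions depend only on the isomorphism class of $\Ac$:
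\begin{enumerate}
\item[(A)] For every sequence of infinite-dimensional irreducible representations of $\Ac$ and every $\omega$, the space $\Fc$ is either zero or infinite-dimensional.
\item[(B)] Every nonempty closed-open subset of $\widehat\Ac$ contains a finite-dimensional representation.
\end{enumerate}

\subsection{Limits of infinite-dimensional representations}
We use the following theorem, due to Delorme \cite{De77} in the solvable case and to Martin \cite[Thm.~3.3]{Ma06} in general (see also \cite{CT17}):
\begin{quote}
Every unitary representation of a connected amenable Lie group with nonzero reduced first cohomology has a nonzero finite-dimensional subrepresentation.
\end{quote}
This is Shalom's property $H_{\rm FD}$. The next proof adapts to projections of finite rank the construction of cocycles by rescaling almost invariant vectors; compare \cite{Sh00}.

\begin{proposition}\label{propA}
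If $H$ is a connected amenable Lie group, then $C^*(H)$ satisfies {\rm(A)}.
\end{proposition}

\begin{proof}
Assume that the $\pi_n$ are irreducible and infinite-dimensional, and that $k:=\dim\Fc$ satisfies $0<k<\infty$. All limits below are taken along $\omega$. Using an approximate identity of $L^1(H)$, one sees that a bounded sequence $(\xi_n)$ represents a vector of $\Kc$ if and only if
\begin{equation}\label{equi}
\inf_V\,\lim\,\sup_{g\in V}\Vert\pi_n(g)\xi_n-\xi_n\Vert=0,
\end{equation}
where $V$ runs over the neighbourhoods of $1\in H$. The representation of $H$ on $\Kc$ is given by $g(\xi_n)=(\pi_n(g)\xi_n)$.

Fix a symmetric probability measure $\de\mu(g)=\varphi(g)\de g$, where $\de g$ is a left Haar measure, $\varphi\in C_c(H)$, and $\varphi(1)>0$. For operators we use the Hilbert--Schmidt norm and scalar product, and we write $g\cdot T:=\pi_n(g)T\pi_n(g)^{-1}$. On the complete metric space of orthogonal projections of rank $k$ in $\Kc_n$, consider the continuous function
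$$E_n(P):=\Bigl(\int_H\Vert g\cdot P-P\Vert^2\,\de\mu(g)\Bigr)^{1/2}.$$
It has no zeros, since the support of $\mu$ generates $H$ and $\pi_n$ has no invariant subspace of dimension $k$.

Step 1: Choice of projections.

Represent an orthonormal basis of $\Fc$ by orthonormal systems $\xi_n^1,\dots,\xi_n^k\in\Kc_n$, and let $P_n$ be the projection onto their span. Since $\Fc$ is invariant,
$$\Vert g\cdot P_n-P_n\Vert^2=2k-2\sum_{i,j}\vert\langle\pi_n(g)\xi_n^i,\xi_n^j\rangle\vert^2\to0$$
for every $g\in H$, and the convergence is uniform on compact sets by \eqref{equi}. Thus $\epsilon_n:=E_n(P_n)\to0$. By Ekeland's variational principle \cite{Ek74} there are projections $Q_n$ of rank $k$ with $\Vert Q_n-P_n\Vert\le\sqrt{\epsilon_n}$ and $\eta_n:=E_n(Q_n)\in(0,\epsilon_n]$, such that
\begin{equation}\label{ekeland}
E_n(Q)\ge E_n(Q_n)-\sqrt{\epsilon_n}\,\Vert Q-Q_n\Vert
\end{equation}
for all projections $Q$ of rank $k$. The sequence $(Q_n)$ still induces the projection onto~$\Fc$. Define
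$$b_n(g):=\eta_n^{-1}(g\cdot Q_n-Q_n),\qquad m_n:=\int_Hb_n\,\de\mu.$$
Then $b_n(gh)=b_n(g)+g\cdot b_n(h)$ and $\int\Vert b_n\Vert^2\de\mu=1$. For any continuous cocycle $b$ of a unitary representation and any vector $Y$, the symmetry of $\mu$ and the identity $g^{-1}\cdot b(g)=-b(g^{-1})$ give
\begin{equation}\label{adjoint}
\int_H\langle b(g),g\cdot Y-Y\rangle\,\de\mu(g)=-2\Bigl\langle\int_Hb\,\de\mu,Y\Bigr\rangle.
\end{equation}

Step 2: We have $\Vert m_n\Vert\to0$.

Write $T^\circ:=Q_nTQ_n+(1-Q_n)T(1-Q_n)$ for the diagonal part of an operator~$T$. For any projection $P$, the two diagonal blocks of $P-Q_n$ agree up to sign with those of $(P-Q_n)^2$. Hence
\begin{equation}\label{diag}
\Vert b_n(g)^\circ\Vert\le\eta_n\Vert b_n(g)\Vert^2,
\end{equation}
and so $\Vert m_n^\circ\Vert\le\eta_n$. The operator $Y:=m_n-m_n^\circ$ is self-adjoint and off-diagonal. For $Z:=[Y,Q_n]$, the curve of projections $Q(t):=\ee^{tZ}Q_n\ee^{-tZ}$ therefore satisfies $Q'(0)=Y$. By \eqref{adjoint},
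$$\frac{\de}{\de t}\Big\vert_{t=0}E_n(Q(t))=\int_H\langle b_n(g),g\cdot Y-Y\rangle\,\de\mu(g)=-2\Vert Y\Vert^2.$$
Now \eqref{ekeland} implies $\Vert Y\Vert\le\sqrt{\epsilon_n}/2$, which proves the claim.

Step 3: Equicontinuity of the cocycles.

Choose a compact neighbourhood $V_0$ of $1$ with $\inf_{V_0^2}\varphi>0$. Averaging the inequality $\Vert b_n(g)\Vert\le\Vert b_n(gh)\Vert+\Vert b_n(h)\Vert$ over $h\in V_0$ shows that the $b_n$ are uniformly bounded on $V_0$. By subadditivity they are uniformly bounded on every compact set. The cocycle identity also gives
$$b_n(g)=\int_Hb_n(h)\bigl(\varphi(g^{-1}h)-\varphi(h)\bigr)\de h+m_n-g\cdot m_n.$$
Hence, by Step~2,
\begin{equation}\label{equib}
\inf_V\,\lim\,\sup_{g\in V}\Vert b_n(g)\Vert=0.
\end{equation}

Step 4: Passage to the limit.

For $h\in H$ and $\xi=(\xi_n)\in\Fc$ put $b(h)\xi:=(b_n(h)\xi_n)$. This vector is orthogonal to $\Fc$ by \eqref{diag}. It satisfies \eqref{equi}, by \eqref{equib} and the identity
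$$g\cdot b_n(h)-b_n(h)=h\cdot b_n(h^{-1}gh)-b_n(g).$$
Thus $b$ is a cocycle with values in the unitary representation $\Hom(\Fc,\Kc\ominus\Fc)$, and it is continuous by \eqref{equib}. Since $b_n(g)$ is self-adjoint, \eqref{diag} gives $\lim\Vert b_n(g)\Vert^2=2\Vert b(g)\Vert^2$. By \eqref{equib}, the norms and the matrix coefficients of $b_n(g)$ converge uniformly on compact sets. Hence
$$\int_H\Vert b\Vert^2\,\de\mu=\tfrac12,\qquad\int_Hb\,\de\mu=0.$$
By \eqref{adjoint}, the nonzero element $b$ of $L^2(\mu)$ is orthogonal to all coboundaries, so it is not a locally uniform limit of coboundaries. Property $H_{\rm FD}$, applied to the separable subrepresentation generated by the values of $b$, yields a nonzero finite-dimensional invariant subspace of $\Hom(\Fc,\Kc\ominus\Fc)$. The ranges of its elements span a nonzero finite-dimensional invariant subspace of $\Kc\ominus\Fc$. This contradicts the definition of~$\Fc$.
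\end{proof}

\subsection{Closed-open subsets of the unitary dual}
We first treat semidirect products $U\rtimes L$ of the following kind:
\begin{equation}\label{split}
\parbox{0.85\textwidth}{$U$ is a 1-connected nilpotent Lie group, and $L$ is a connected Lie group with Lie algebra $\zg\oplus\kg$, where $\kg$ is compact semisimple and the centre $\zg$ acts on $\ug$ by semisimple operators.}
\end{equation}
Such a group $U\rtimes L$ is amenable, and all irreducible representations of $L$ are finite-dimensional. For $\ell\in\ug^*$ we denote by $\sigma_\ell$ the irreducible representation of $U$ given by Kirillov's correspondence \cite{CG90}. The next two lemmas are standard devices in the theory of extensions of these representations, cf.~\cite{Du72}. We include their proofs because we need constructions that stay fixed when $\ell$ is replaced by $t\ell$.

\begin{lemma}\label{fixed}
Assume \eqref{split}. Let $\Oc\subseteq\ug^*$ be a coadjoint orbit of $U$, and let $L_1$ be its stabilizer in $L$. Then $L_1$ fixes a point of $\Oc$.
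\end{lemma}

\begin{proof}
On each weight space of $\zg$ in $\ug_\CC$, the group $L$ acts by scalar multiples of operators that are unitary for a suitable scalar product. So every subgroup of $L$ acts completely reducibly on $\ug$.

Let $\{0\}=\ug_0\subseteq\ug_1\subseteq\cdots$ be the ascending central series. Suppose, by induction, that $\ell\in\Oc$ and that $\ell\vert_{\ug_j}$ is fixed by $L_1$. The isotropy group $U_j\subseteq U$ of $\ell\vert_{\ug_j}$ is connected, as the action is unipotent. Since $U$ acts trivially on $\ug_{j+1}/\ug_j$, the map $g\mapsto(g\ell-\ell)\vert_{\ug_{j+1}}$ is a homomorphism $U_j\to(\ug_{j+1}/\ug_j)^*$, and its image is a linear subspace. Hence
$$\{\ell'\vert_{\ug_{j+1}}:\ell'\in\Oc,\ \ell'\vert_{\ug_j}=\ell\vert_{\ug_j}\}$$
is an affine subspace of $\ug_{j+1}^*$. It is $L_1$-invariant, so by complete reducibility it contains a fixed point. This completes the induction step.
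\end{proof}

\begin{lemma}\label{heis}
Let $L_1$ be a group of automorphisms of a nilpotent Lie algebra $\ug$, fixing $\ell\in\ug^*$. There are an $L_1$-invariant subalgebra $\mg\subseteq\ug$ and an $L_1$-invariant ideal $\mg_0$ of $\mg$, contained in $\Ker\ell$, with the following properties:
\begin{enumerate}[{\rm(i)}]
\item\label{heis_i} Every polarization of $\mg$ at $\ell\vert_\mg$ is a polarization of $\ug$ at $\ell$.
\item\label{heis_ii} Either $\qg:=\mg/\mg_0$ is zero, or $\qg=V\oplus\RR z$, where $z$ is central, $\ell(z)=1$, $\ell\vert_V=0$, and $[v,v']=B(v,v')z$ for a symplectic form $B$ on $V$. The case $V=\{0\}$ is allowed.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B(x,y):=\ell([x,y])$. Let $\mg$ be minimal among the $L_1$-invariant subalgebras that contain a maximal $B$-isotropic subspace of $\ug$. Then \eqref{heis_i} holds, by comparing dimensions. Let $\mg_0$ be the largest ideal of $\mg$ contained in $\Ker\ell$, and assume $\qg\ne\{0\}$. Both $\ell$ and $B$ descend to $\qg$, and $\ell$ vanishes on no nonzero ideal of~$\qg$. In particular, the centre of $\qg$ is a line $\RR z$, and we may take $\ell(z)=1$.

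Let $\cg$ be an $L_1$-invariant abelian ideal of $\qg$. Its $B$-orthogonal $\cg^\perp$ is an invariant subalgebra, and it contains every maximal isotropic subspace of $\qg$ that contains $\cg$. Hence $\cg^\perp=\qg$ by minimality. So $\ell$ vanishes on the ideal $[\qg,\cg]$, and $\cg$ is central.

Apply this to the centre of the ideal $\qg_2:=\{x\in\qg:[x,\qg]\subseteq\RR z\}$. We find that the centre of $\qg_2$ is $\RR z$, so $B$ is nondegenerate on $\qg_2/\RR z$. Therefore $\qg=\qg_2+\qg_2^\perp$ and $\qg_2\cap\qg_2^\perp=\RR z$. Here $\qg_2^\perp$ is the centralizer of $\qg_2$, hence an ideal. Its image in the nilpotent Lie algebra $\qg/\RR z$ meets the centre $\qg_2/\RR z$ trivially, so this image is zero. Thus $\qg=\qg_2$, which proves \eqref{heis_ii}.
\end{proof}

\begin{lemma}\label{splitB}
If $H=U\rtimes L$ is as in \eqref{split}, then $C^*(H)$ satisfies {\rm(B)}.
\end{lemma}

\begin{proof}
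Let $\Omega\subseteq\widehat H$ be nonempty, closed, and open. For $\sigma\in\widehat U$ let $H_\sigma$ be its stabilizer in $H$. We recall Mackey's theorem \cite[Thm.~8.1]{Ma58}: if $\theta$ is an irreducible representation of $H_\sigma$ whose restriction to $U$ is a multiple of $\sigma$, then $\Ind_{H_\sigma}^H\theta$ is irreducible.

The representations obtained in this way are dense in $\widehat H$. Indeed, $H$ is amenable, and its regular representation is weakly contained in $\bigoplus_\sigma\Ind_{H_\sigma}^H\Ind_U^{H_\sigma}\sigma$. If $\theta$ is in the support of $\Ind_U^{H_\sigma}\sigma$, then $\theta\vert_U\prec\sigma$, and so $\theta\vert_U$ is a multiple of $\sigma$ because $U$ is CCR. We may therefore choose $\sigma$ and $\theta$ with $\Ind_{H_\sigma}^H\theta\in\Omega$.

By Lemma~\ref{fixed} we can write $\sigma=\sigma_\ell$ and $H_\sigma=U\rtimes L_1$, where $L_1$ is the isotropy group of $\ell$ in $L$. Then $H_\sigma$ is also the stabilizer of $\sigma_{t\ell}$ for every $t>0$. Take $\mg$ and $\qg$ as in Lemma~\ref{heis}, and put $M:=\exp\mg$. If $\qg=\{0\}$, we put $V:=\{0\}$ and $z:=0$. The Kirillov representation of $M$ associated with $\ell\vert_\mg$ comes from a representation $\varsigma$ of $\exp\qg$, which is a Schr\"odinger representation if $V\ne\{0\}$ and a character otherwise. For $t\in[0,1]$ the formula
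$$\alpha_t(v+cz):=\sqrt t\,v+tcz\qquad(v\in V,\ c\in\RR)$$
defines an endomorphism of $\qg$ that commutes with $L_1$ and satisfies $\ell\circ\alpha_t=t\ell$. Let $\varsigma_t$ be the representation $\varsigma\circ\alpha_t$, regarded as a representation of $M$. By Lemma~\ref{heis}\eqref{heis_i} and induction in stages,
\begin{equation}\label{scaled}
\Ind_M^U\varsigma_t\simeq\sigma_{t\ell}\qquad(0<t\le1),
\end{equation}
while $\varsigma_0$ is a multiple of the trivial representation.

The group $L_1$ fixes $z$ and acts symplectically on $V$. Let $\widetilde L_1$ be the pull-back of the metaplectic double cover, and let $w$ be the Weil representation of $\widetilde L_1$ on the space of $\varsigma$. (If $V=\{0\}$, take $\widetilde L_1=L_1\times\{\pm1\}$, with the sign character.) Each pair $(\varsigma_t,w)$ defines a representation $\varsigma_tw$ of $M\rtimes\widetilde L_1$. By \eqref{scaled}, for $t>0$ the representation
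$$\widetilde\sigma_t:=\Ind_{M\rtimes\widetilde L_1}^{U\rtimes\widetilde L_1}(\varsigma_tw)$$
extends $\sigma_{t\ell}$. By Schur's lemma, $\theta\simeq\widetilde\sigma_1\otimes\rho$ for an irreducible representation $\rho$ of $\widetilde L_1$. The nontrivial element of the kernel of $\widetilde L_1\to L_1$ acts by $-1$ in $w$, hence also in $\rho$. So $\kappa_t:=(\varsigma_tw)\otimes\rho$ is a representation of $M\rtimes L_1$, and we define
$$\pi_t:=\Ind_{M\rtimes L_1}^H\kappa_t\qquad(0\le t\le1).$$
For $t>0$ we have $\pi_t\simeq\Ind_{H_\sigma}^H(\widetilde\sigma_t\otimes\rho)$, which is irreducible by Mackey's theorem. In addition, $\pi_1\in\Omega$.

The representations $\kappa_t$ act on a common Hilbert space, and their matrix coefficients are jointly continuous in $t$ and in the group variable. So $t_j\to t$ implies $\kappa_t\prec\bigoplus_j\kappa_{t_j}$, and hence $\pi_t\prec\bigoplus_j\pi_{t_j}$. Since $\Omega$ and its complement are closed and $(0,1]$ is connected, it follows that $\pi_t\in\Omega$ for all $t>0$. Letting $t\to0$, we see that the support of $\pi_0$ is contained in $\Omega$.

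Finally, $\kappa_0$ is trivial on $M$, so it extends to a representation $\kappa$ of $H_\sigma$ which is trivial on $U$. As $H_\sigma$ is amenable,
$$\kappa\prec\kappa\otimes\Ind_{M\rtimes L_1}^{H_\sigma}1\simeq\Ind_{M\rtimes L_1}^{H_\sigma}\kappa_0.$$
Therefore $\pi_0$ weakly contains $\Ind_{H_\sigma}^H\kappa$, which is trivial on $U$. Thus $\Omega$ contains an irreducible representation of $H/U\simeq L$, and that representation is finite-dimensional.
\end{proof}

\begin{proposition}\label{propB}
If $H$ is as in Theorem~\ref{connected}, then $C^*(H)$ satisfies {\rm(B)}.
\end{proposition}

\begin{proof}
We first embed $H$ as a closed normal subgroup of a group $H'=U\rtimes L$ as in \eqref{split}. We may assume $\hg\subseteq\mathfrak{gl}_n(\RR)$, using Ado's theorem in the 1-connected case. Let $\hg'$ be the algebraic hull of $\hg$. By the theorems of Chevalley and Mostow \cite[Ch.~VIII]{Ho81}, we have $[\hg',\hg']=[\hg,\hg]$ and $\hg'=\ug\rtimes(\zg\oplus\kg)$, where $\ug$ consists of nilpotent matrices and $\zg\oplus\kg$ is reductive, with semisimple part $\kg$ and with centre $\zg$ consisting of semisimple matrices. The corresponding algebraic group splits in the same way. In particular, $\hg$ is an ideal of $\hg'$ and $\kg\subseteq\hg$. Since $H$ is amenable, $\kg$ is compact.

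If $H$ is closed in $\GL_n(\RR)$, let $H'$ be the analytic subgroup of $\GL_n(\RR)$ with Lie algebra $\hg'$. If $H$ is 1-connected, let $H'$ be the 1-connected group with Lie algebra $\hg'$, and recall that its normal analytic subgroups are closed and 1-connected. In both cases $H'$ is as required.

Let $\Omega\subseteq\widehat H$ be nonempty, closed, and open, and let $c$ be the corresponding central projection in the multiplier algebra of $C^*(H)$. The connected group $H'$ acts continuously on $\widehat H$, so it preserves $\Omega$ and fixes $c$. Hence the image $c'$ of $c$ in the multiplier algebra of $C^*(H')$ is a central projection. It is nonzero, since the regular representation of $H'$ restricts to a multiple of that of $H$, which is faithful on $C^*(H)$. By Lemma~\ref{splitB} there is a finite-dimensional $\pi\in\widehat{H'}$ with $\pi(c')=1$. Every irreducible constituent of $\pi\vert_H$ then belongs to $\Omega$.
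\end{proof}

\section{Proof of Theorem~\ref{connected}}\label{proofs}

\subsection{Non-amenable connected groups}
It remains to see that conditions (A) and (B) together force amenability.

\begin{proposition}\label{converse}
If $G$ is a connected locally compact group and $C^*(G)$ satisfies {\rm(A)} and {\rm(B)}, then $G$ is amenable.
\end{proposition}

\begin{proof}
By the Gleason--Yamabe theorem, $G$ has a compact normal subgroup $C$ for which $G/C$ is a Lie group. The algebra $C^*(G/C)$ is a direct summand of $C^*(G)$, so it satisfies (A) and (B). We may thus assume that $G$ is a Lie group. Suppose that $G$ is not amenable. Then a Levi subalgebra of $\gg$ has a non-compact simple ideal $\sg$, and the adjoint group $S$ of $\sg$ is a quotient of $G$. The finite-dimensional unitary representations of $S$ and of its universal cover $\widetilde S$ are trivial. We distinguish two cases.

Case 1: $S$ does not have property (T).

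There is a sequence of nontrivial, hence infinite-dimensional, irreducible representations $\pi_n$ of $S$ that converges to the trivial representation. We regard them as representations of $G$. A sequence of almost invariant unit vectors defines a nonzero vector of $\Fc$.

On the other hand, the representation on $\Kc$ factors through $S$, so every $\xi=(\xi_n)\in\Fc$ is $S$-invariant. Let $K_S$ be a maximal compact subgroup of $S$, and let $f\in C_c(S)$ be left $K_S$-invariant with integral one. Then $\xi=(\pi_n(f)\xi_n)$, and the vectors $\pi_n(f)\xi_n$ are $K_S$-invariant. Since $(S,K_S)$ is a Gelfand pair, the space of $K_S$-invariant vectors of $\pi_n$ has dimension at most one. Hence $\dim\Fc=1$, contradicting~(A).

Case 2: $S$ has property (T).

Then $\widetilde S$ has property (T), by \cite[Thm.~1.7.11]{BHV08}. Let $j\colon\widetilde S\to G$ integrate the inclusion $\sg\subseteq\gg$. Let $\pg$ be the subalgebra generated by $[\sg,\gg]$. It is an ideal, since $\gg$ is the sum of $[\sg,\gg]$ and the centralizer of $\sg$, and both of these normalize $\pg$. Let $P$ be the closure of the corresponding normal analytic subgroup.

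In any representation of $G$, a vector fixed by $j(\widetilde S)$ is fixed by $P$. To see this, choose $0\ne x\in\sg$ with $\ad_\sg x$ diagonalizable over $\RR$. Every simple $\sg$-submodule of $[\sg,\gg]$ contains an eigenvector of $\ad x$ with nonzero real eigenvalue. By Mautner's lemma \cite[Sect.~1.4]{BHV08}, this eigenvector belongs to the Lie algebra of the stabilizer of the given vector. That Lie algebra is an $\sg$-submodule, so it contains $[\sg,\gg]$ and hence~$\pg$.

Let $\Omega_0$ be the closed set of all $\pi\in\widehat G$ that are trivial on $P$. Since $P$ is normal, $\pi\in\Omega_0$ if and only if $\pi\circ j$ has a nonzero invariant vector. If $(Q,\epsilon)$ is a Kazhdan pair for $\widetilde S$ with $Q$ compact, this holds if and only if $\sup_{g\in j(Q)}\Vert\pi(g)\xi-\xi\Vert<\epsilon$ for some unit vector $\xi$. This is an open condition on $\pi$. Therefore $\widehat G\setminus\Omega_0$ is closed and open, and it contains no finite-dimensional representation. It is nonempty because $P\ne\{1\}$, and this contradicts~(B).
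\end{proof}

\begin{proof}[Proof of Theorem~\ref{connected}]
The algebra $C^*(G)\simeq C^*(H)$ satisfies (A) and (B) by Propositions \ref{propA} and \ref{propB}. Hence $G$ is amenable by Proposition~\ref{converse}.
\end{proof}

\begin{remark}
Condition (B) fails for the quotient of a Heisenberg group by an infinite cyclic central subgroup, and we do not know whether Theorem~\ref{connected} holds for every connected amenable Lie group $H$. For such $H$, Proposition~\ref{propA} and Case~1 above still show that every non-compact simple Lie quotient of $G$ has property~(T).
\end{remark}

\subsection{Solvable and nilpotent Lie groups}
Recall that a solvable Lie algebra $\gg$ is of class~R if all operators $\ad x$, $x\in\gg$, have purely imaginary spectrum. The passage to a metabelian quotient in the next lemma is the one used in \cite[Sect.~3]{BB24}.

\begin{lemma}\label{motion}
Let $G$ be a 1-connected solvable Lie group of class~R. If $G$ is not nilpotent, then the motion group $\CC\rtimes\TT$ is a quotient of $G$.
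\end{lemma}

\begin{proof}
The ideal $\dg:=[\gg,\gg]$ is nilpotent. By the Lie algebra version of Hall's criterion \cite[Thm.~2]{Ch68}, nilpotency of $\gg/[\dg,\dg]$ would imply that of $\gg$. So the abelian Lie algebra $\gg/\dg$ does not act nilpotently on $\dg/[\dg,\dg]$. By the primary decomposition, this module has a nontrivial simple quotient $W$. As $\gg$ is of class~R, we have $W\simeq\CC$, with $x\in\gg/\dg$ acting by $\ie\beta(x)$ for a real linear functional $\beta\ne0$.

We thus obtain a quotient $\eg$ of $\gg$ which is an extension of $\gg/\dg$ by $W$. Choose $x\in\eg$ with $\beta(x)=1$. The operator $\ad x$ maps $\eg$ into $W$ and is invertible on $W$. Hence $\eg=W\rtimes\ag$, where $\ag:=\Ker(\ad x)\simeq\gg/\dg$. The quotient of $\eg$ by the central ideal $\ag\cap\Ker\beta$ is the Lie algebra of $\CC\rtimes\TT$, and the assertion follows since $G$ is 1-connected.
\end{proof}

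\begin{proof}[Proof of Corollary~\ref{classes}]
In all three cases $G$ is amenable, by Theorem~\ref{connected}. If $H$ is solvable, its finite-dimensional irreducible representations are one-dimensional by Lie's theorem, so the same holds for $G$. The quotient of $G$ by its radical is a connected compact semisimple group, and it must then be trivial. Hence $G$ is solvable.

Assume that $H$ is nilpotent. Then $G$ is solvable and CCR, hence of class~R by \cite[Ch.~V, Thm.~1]{AM66}. Suppose that $G$ is not nilpotent. By Lemma~\ref{motion}, the dual of $\CC\rtimes\TT$ is a closed subset of $\widehat G$. The representations of $\CC\rtimes\TT$ induced from the characters $\zeta\mapsto\ee^{\ie({\rm Re}\,\zeta)/n}$ of $\CC$, for $n\ge1$, are irreducible and infinite-dimensional. They converge to the trivial representation, and each cluster point of this sequence is trivial on $\CC$, hence is a character of $\TT$. Consequently $\widehat H$, too, contains a sequence of infinite-dimensional representations which converges to a character, and whose cluster points form a countable set of characters.

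We show that this is impossible; compare \cite[Sect.~3]{BB21}. Identify $\widehat H$ with $\hg^*/H$ by Brown's theorem \cite{Br73}. The characters are the one-point orbits, and the other orbits are connected and unbounded. Let the above sequence be $\Oc_n\to\{\ell\}$. Since the quotient map is open, every ball centred at $\ell$ meets $\Oc_n$ for large $n$. Hence every sphere centred at $\ell$ meets $\Oc_n$ for large $n$. By compactness, each of these spheres contains a point whose orbit is a cluster point of $(\Oc_n)$, and therefore a one-point orbit. Different spheres give different orbits, so there are uncountably many cluster points. This contradiction shows that $G$ is nilpotent.
\end{proof}

\end{document}
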